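\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\newcommand{\sann}{\operatorname{\underline{ann}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\ses}[3]{0\to {#1}\to {#2}\to {#3}\to 0}

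\begin{document}

\title[Dao's freeness criterion beyond hypersurfaces]{Dao's freeness criterion extends to log canonical complete intersections of codimension two and to monogenic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a reflexive module over a three-dimensional local hypersurface, locally free on the punctured spectrum and with torsion first Chern class. Dao proved that $N$ is free if its endomorphism module is maximal Cohen--Macaulay, and asked about complete intersections. We prove the criterion for hypersurface sections of hypersurfaces of finite Cohen--Macaulay type, in any characteristic. We also prove it for complex log canonical complete intersections of codimension two, and hence for all complex complete intersections with rational singularities. Finally, we show that it is inherited by monogenic covers, which gives classes of rings of every codimension.
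\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring and put $U_R=\Spec R\setminus\{\m\}$. All modules are finitely generated. We call a module a \emph{bundle} if it is locally free on $U_R$. This note concerns the following property, where $c_1$ is the first Chern class (Subsection \ref{chern}).

\begin{dfn}
A Gorenstein local ring $R$ of dimension $3$ has property $(D)$ if every reflexive bundle $N$ such that $c_1(N)$ is torsion and $\Hom_R(N,N)$ is maximal Cohen--Macaulay is free.
\end{dfn}

Dao proved that hypersurfaces have $(D)$ \cite[Theorem 1.3]{Da}. The rank one case gave Gabber's conjecture for hypersurfaces: $\Pic(U_R)$ has no torsion. In \cite[Section 4]{Da} he asked whether complete intersections have $(D)$, and stated a weaker form as Conjecture 4.1.

Since then, \v{C}esnavi\v{c}ius and Scholze \cite{CS} have proved Gabber's conjecture for all complete intersections. In dimension at least $4$, \v{C}esnavi\v{c}ius \cite{Ce} showed that a reflexive bundle over a complete intersection is free if its endomorphism module has depth at least $4$. The one-dimensional relative of $(D)$ is the Huneke--Wiegand conjecture, for which \cite{CGI} treats ideals over equicharacteristic domains of codimension two. None of these results covers bundles of higher rank in dimension $3$. The hypothesis in $(D)$ gives just one vanishing $\Ext$ module, whereas the usual rigidity theorems in higher codimension require several consecutive ones.

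Recall that a ring has \emph{finite Cohen--Macaulay type} if it has finitely many indecomposable maximal Cohen--Macaulay modules up to isomorphism. A polynomial over a local ring is \emph{distinguished} if it is monic of positive degree and its other coefficients are nonunits. Our main result is:

\begin{thm}\label{main}
A local ring $R$ of dimension $3$ has $(D)$ in each of the following cases.
\begin{enumerate}
\item $\hat R\cong Q/(g)$, where $Q$ is a complete hypersurface of dimension $4$ and of finite Cohen--Macaulay type.
\item $\hat R\cong\hat{\mathcal O}_{Z,z}$, where $Z$ is a complex log canonical threefold which is locally a complete intersection, and $z$ is a closed point of embedding dimension at most $5$.
\item $\hat R\cong T[t]/(g)$, where $T$ is a complete Gorenstein local ring with $(D)$ and $g$ is distinguished.
\end{enumerate}
\end{thm}

Dao's theorem is the case of (1) in which $Q$ is regular. One may now take for $Q$ any ADE singularity, with $g$ arbitrary. Parts (1) and (3) have no restriction on the characteristic or the residue field. No part requires an isolated singularity or a torsion class group. Log canonical varieties are normal by convention.

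\begin{cor}\label{rational}
The local ring of a complex threefold at a closed point has $(D)$ if it is a complete intersection with rational singularities.
\end{cor}

\begin{cor}\label{tower}
A ring obtained from a complete three-dimensional hypersurface by successively adjoining roots of distinguished polynomials has $(D)$. In particular, for any field $k$, any exponents $n_j\geq1$ and any $c\times(c+3)$ matrix $(a_{ij})$ of rank $c$ over $k$, the Brieskorn--Hamm ring
\[
k[[x_1,\dots,x_{c+3}]]\Big/\Big(\sum_j a_{ij}x_j^{n_j}: 1\leq i\leq c\Big)
\]
has $(D)$.
\end{cor}

Dao's proof depends on the additivity of Hochster's theta function \cite{Ho}. For $R=Q/(g)$ with $Q$ singular, the analogous function is no longer additive. The error is controlled by one maximal Cohen--Macaulay $Q$-module. We show that suitable iterated self-extensions of this module are almost free. They yield a series of correction terms, all of the same sign, which restores additivity. This gives an inequality in place of the vanishing of theta, and the inequality suffices.

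Section \ref{prelim} collects background. Section \ref{results} proves the inequality, constructs the self-extensions and deduces the results above. We do not settle $(D)$ for all normal complete intersections; Section \ref{open} describes what remains.

\section{Notation and preliminary results}\label{prelim}

We write MCM for maximal Cohen--Macaulay, $\ell$ for length, $\Omega M$ for the minimal first syzygy of $M$, and $\beta_1(M)$ for the minimal number of generators of $\Omega M$. The Grothendieck group of $R$-modules is $G(R)$.

\subsection{The first Chern class}\label{chern}
Let $R$ be Cohen--Macaulay of dimension $3$. Then $U_R$ is connected and $\Gamma(U_R,\mathcal O)=R$. A bundle $N$ has a rank $r$ and a determinant $\det N\in\Pic(U_R)$. We let $c_1(N)$ be the image of $\det N$ in the Chow group $\CH^1(R)$. This is the class used in \cite{Da}, normalized to vanish on free modules.

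If $C$ is the cokernel of an injection $R^r\to N$, then $c_1(N)$ is represented by $\sum\ell(C_P)[R/P]$, summed over the primes of height one. The relations in $\CH^1(R)$ are generated by the cycles of the modules $R/(P,x)$, with $P$ minimal and $x\notin P$. These modules have class zero in $G(R)$. Hence, as in \cite[proof of Proposition 3.1]{Da}:

\begin{lem}\label{class}
If $c_1(N)$ is torsion, then in $G(R)_{\mathbb Q}$ the class $[N]-r[R]$ is a linear combination of classes of modules of dimension at most $1$.
\end{lem}

\subsection{Reduction to MCM modules}
Let $R$ be Gorenstein of dimension $3$. Call $M$ \emph{critical} if it is an MCM bundle, $c_1(M)$ is torsion and $\Ext^1_R(M,M)=0$. The next argument is taken from \cite[Corollary 3.3]{Da}.

\begin{lem}\label{reduction}
The ring $R$ has $(D)$ if and only if all critical $R$-modules are free. If $\hat R$ has $(D)$, so does $R$.
\end{lem}

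\begin{proof}
By \cite[Lemma 2.3]{Da}, a reflexive bundle $N$ with $\Hom_R(N,N)$ MCM satisfies $\Ext^1_R(N,N)=0$, and the converse holds if $N$ is MCM. So $(D)$ forces critical modules to be free.

Now let $N$ satisfy the hypotheses in $(D)$, and take an MCM approximation $\ses WMN$ \cite{AB}. Since $N$ has depth at least $2$, the module $W$ is free. Thus $M$ is a bundle with $\det M\cong\det N$. Moreover $\Ext^1_R(M,M)\cong\Ext^1_R(M,N)$ is a quotient of $\Ext^1_R(N,N)=0$, so $M$ is critical. If $M$ is free, then $\pd N\leq1$ and $\Ext^1_R(N,R)\otimes N\cong\Ext^1_R(N,N)=0$. Hence $N$ is free.

The hypotheses on $N$ are preserved by completion, and freeness descends. This gives the last assertion.
\end{proof}

\subsection{Stable annihilators}
Let $\sann M$ be the ideal of elements $a$ such that $a\cdot\mathrm{id}_M$ factors through a free module. It is the annihilator of the functor $\Ext^1(M,-)$, and it defines the nonfree locus of $M$. It kills $\Ext^i(M,-)$ and $\Tor_i(M,-)$ for $i>0$. In particular $\sann M\subseteq\sann\Omega M$.

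\subsection{The obstruction to lifting}\label{obstruction}
Let $R=Q/(g)$, where $Q$ is Gorenstein local and $g$ is a nonzerodivisor. For an MCM bundle $M$ over $R$, take a minimal cover $\ses X{Q^b}M$. Then $X$ is an MCM bundle over $Q$. Since $M\cong gQ^b/gX$ and $\Omega M=X/gQ^b$, there is an exact sequence of $R$-modules
\begin{equation}\label{xi}
\ses M{X/gX}{\Omega M}.
\end{equation}
Auslander, Ding and Solberg \cite{ADS} showed that its class is the obstruction to lifting $M$ to $Q/(g^2)$.

\subsection{Hypersurfaces of dimension four}
Let $(S,\n)$ be a complete regular local ring of dimension $5$, and let $Q=S/(f)$ with $0\neq f\in\n$. Every MCM $Q$-module is $\coker\varphi$ for a matrix factorization $(\varphi,\psi)$ of $f$ \cite{Ei}. Its stable self-extensions are computed by the $2$-periodic endomorphism complex of $(\varphi,\psi)$.

\begin{lem}\label{betti}
If $X$ is an MCM bundle over $Q$, then $\beta_1(X)^2\leq16\,\ell(\Ext^1_Q(X,X))$.
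\end{lem}

\begin{proof}
After removing free summands, $X$ is given by a factorization of size $b=\beta_1(X)$ with entries in $\n$. Its endomorphism complex $H$ has terms $S^{2b^2}$, and the differential is zero modulo $\n$. Auslander--Reiten duality for MCM bundles (see \cite[Section 7.7]{Bu}) says that the stable $\Ext^i(X,X)$ and $\Ext^{3-i}(X,X)$ are Matlis dual. So both cohomology modules of $H$ have length $\sigma=\ell(\Ext_Q^1(X,X))$.

Tensoring with the Koszul complex on one element at most doubles the total length of the cohomology in a period. Doing this for five generators of $\n$ gives a complex quasi-isomorphic to $H/\n H$. Therefore $4b^2\leq2^5\cdot2\sigma$.
\end{proof}

Suppose $S=\C[[x_1,\dots,x_5]]$. We call $f$ \emph{tame} if, for every $e$, the modules $X/\n^eX$ with $X$ indecomposable MCM over $S/(f)$ all occur in a countable collection of algebraic families with bases of dimension at most $1$. The ADE equations are tame in this sense, since they have finite Cohen--Macaulay type \cite{Kn}. So are the isolated singularities
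\[
T_{pqr}:\quad x_1^p+x_2^q+x_3^r+\lambda x_1x_2x_3+x_4^2+x_5^2,\qquad \tfrac1p+\tfrac1q+\tfrac1r\leq1,
\]
where $\lambda\neq0$ if the inequality is strict. Indeed, Drozd, Greuel and Kashuba \cite[Section 6]{DGK}, building on work of Kahn, proved that their indecomposable MCM modules of each rank lie in finitely many one-parameter families, with finitely many exceptions.

\subsection{Minimal exponents}\label{exponent}
Let $Z$ be defined by a regular sequence $f_1,\dots,f_c$ in a smooth complex $n$-fold $V$. We use the following properties of the minimal exponent $\ta(Z)$ and its local version $\ta_z(Z)$. They are in \cite[Section 1]{CDMO}; see especially Theorems 1.1 and 1.2 and Corollary 1.7 there.
\begin{enumerate}
\item[(a)] $\operatorname{lct}(V,Z)=\min\{\ta(Z),c\}$, and $Z$ has rational singularities if and only if $\ta(Z)>c$.
\item[(b)] If all $f_i$ vanish to order at least $d\geq2$ at $z$, then $\ta_z(Z)\leq n/d$.
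\item[(c)] $\ta(Z)$ equals the minimal exponent of $\sum y_if_i$ on $V\times(\mathbb A^c\setminus\{0\})$.
\item[(d)] In a family, local minimal exponents are lower semicontinuous, and those of a general fibre equal those of the total space.
\end{enumerate}
Also, adding the square of a new variable to a function raises its minimal exponent by $1/2$ \cite{Sa}.

\begin{lem}\label{pencil}
Let $Z$ and $z$ be as in Theorem \ref{main}(2), with embedding dimension $5$. Then $\hat{\mathcal O}_{Z,z}\cong\C[[x_1,\dots,x_5]]/(f,g)$, where for each $e\geq1$ there are constants $c_i$ such that $f+\sum_{i=1}^5c_ix_i^{2e}$ is tame.
\end{lem}

\begin{proof}
Locally, $Z$ is defined by $f_1,f_2$ in a smooth fivefold $V$, with coordinates $x_i$ at $z$. Inversion of adjunction \cite{EM} gives $\operatorname{lct}(V,Z)=2$, so $\ta(Z)\geq2$. By (c) and (d), a general linear combination $f$ of $f_1,f_2$ has $\ta_z(f)\geq2$. For general $c_i$, the function $h=f+\sum c_ix_i^{2e}$ has an isolated singularity at $z$ by Bertini's theorem, and $\ta_z(h)\geq2$ by (d).

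Let $\kappa$ be the corank of the Hessian of $h$. The splitting lemma and (b) give $2\leq\kappa/3+(5-\kappa)/2$, so $\kappa\leq3$. In suitable analytic coordinates, $h=h_1(x_1,x_2,x_3)+x_4^2+x_5^2$ with $\ta(h_1)\geq1$. By (a) and adjunction, the normal Gorenstein surface $h_1=0$ is log canonical. It is therefore Du Val, simple elliptic or a cusp \cite[Theorem 4.21]{KSB}. The hypersurfaces of the last two kinds are the surface singularities $T_{pqr}$ (see \cite{La}). Thus $h$ is tame.
\end{proof}

\section{Main results}\label{results}

\begin{dfn}
Let $\fa$ be an ideal of a local ring. An MCM bundle $Y$ is \emph{$\fa$-dissolvable} if there are exact sequences
\[
\alpha_j:\ \ses{Y_j}{Y_{j+1}}{Y_j}\qquad(j\geq0)
\]
with $Y_0=Y$, with $\fa\subseteq\sann Y_j$ for all $j$, and with $\beta_1(Y_j)/2^j\to0$.
\end{dfn}

The $Y_j$ are again MCM bundles. Free modules are $\fa$-dissolvable for every $\fa$. In the setting of Subsection \ref{obstruction}, if $X$ is $\fa$-dissolvable over $Q$, then $X/gX$ is $\fa R$-dissolvable over $R$.

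In the next two statements, $R$ is a complete Gorenstein local ring of dimension $3$, and $\fa$ is an ideal satisfying
\begin{equation}\label{dagger}
\ell(R/\fa)<\infty,\quad\text{or}\quad R\text{ is normal and }\dim R/\fa\leq1.
\end{equation}

\begin{prop}\label{inequality}
Let $M$ and $N$ be MCM bundles with $c_1(N)$ torsion. Let $\xi:\ses MY{\Omega M}$ be exact, with $Y$ $\fa$-dissolvable. Then
\[
\ell(\Tor_1^R(M,N))\geq\ell\big(\ker(M\otimes N\to Y\otimes N)\big).
\]
\end{prop}

\begin{proof}
For an exact sequence of bundles $\alpha:\ses{V'}V{V''}$ and an exact sequence of modules $\nu:\ses{L'}L{L''}$, put
\[
\epsilon_\alpha(L)=\ell\big(\ker(V'\otimes L\to V\otimes L)\big),\qquad
\delta_\nu(V)=\ell\big(\ker(V\otimes L'\to V\otimes L)\big).
\]
These lengths are finite. Computing the Euler characteristic of the double complex $\alpha\otimes\nu$ by rows and by columns gives
\begin{equation}\label{square}
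\epsilon_\alpha(L')-\epsilon_\alpha(L)+\epsilon_\alpha(L'')=\delta_\nu(V')-\delta_\nu(V)+\delta_\nu(V'').
\end{equation}
Let $\omega:\ses{\Omega M}FM$ be the minimal cover, and define
\[
\theta_n(L)=\epsilon_\omega(L)-\epsilon_\xi(L)-\sum_{j=0}^{n-1}2^{-j-1}\epsilon_{\alpha_j}(L).
\]
We have $\epsilon_\omega(N)=\ell(\Tor_1^R(M,N))$ and $\epsilon_{\alpha_j}\geq0$, so it suffices to prove that $\theta_n(N)\to0$. Note that $\theta_n(R)=0$. Applying \eqref{square} to each term of $\theta_n$ gives a telescoping sum:
\begin{equation}\label{defect}
\theta_n(L')-\theta_n(L)+\theta_n(L'')=2^{-n}\delta_\nu(Y_n).
\end{equation}

\emph{Step 1.} Let $\mathcal C$ be the class of modules $L$ with $\Supp L\cap V(\fa)\subseteq\{\m\}$. We claim that for $L\in\mathcal C$ there is a constant $C_L$ with
\[
\ell(\Tor_1^R(Y_n,L))\leq C_L\,\beta_1(Y_n)\quad\text{for all }n.
\]
Use induction on $\dim L$. A prime filtration reduces us to $L=R/P$, and the case $P=\m$ is clear. Otherwise choose $x\in(\fa\cap\m)\setminus P$. Since $x$ kills $\Tor_1^R(Y_n,L)$, this module embeds in $\Tor_1^R(Y_n,L/xL)$. The claim follows. Consequently the right side of \eqref{defect} tends to zero whenever $L''\in\mathcal C$.

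\emph{Step 2.} Let $P$ be a prime with $\dim R/P=1$ and $\fa\not\subseteq P$. Let $A$ be the normalization of $R/P$. It is a discrete valuation ring, finite over $R$; write $K$, $\pi$ and $v$ for its fraction field, uniformizer and valuation. We show that $\theta_n(A)\to0$. In this step we measure lengths over $A$, which changes them by a constant factor.

For an $A$-module $B$ with torsion submodule $B_t$, consider the lattice
\[
\Delta(B)=\pi^{-\ell(B_t)}\textstyle\bigwedge^{\mathrm{top}}(B/B_t)\subset\det(B\otimes_AK).
\]
This is the determinant of a finite free resolution of $B$, so it is multiplicative on exact sequences. An exact sequence of bundles $\alpha$ identifies $\det V$ with $\det V'\otimes\det V''$ on $U_R$, and under this identification
\begin{equation}\label{lattice}
\Delta(V\otimes A)=\pi^{\epsilon_\alpha(A)}\,\Delta(V'\otimes A)\otimes\Delta(V''\otimes A).
\end{equation}
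The sequences $\omega,\xi,\alpha_0,\dots,\alpha_{n-1}$ and a basis of $F$ trivialize $\det Y_n$ on $U_R$. Repeated use of \eqref{lattice} then gives
\[
\Delta(Y_n\otimes A)=\pi^{-2^n\theta_n(A)}A.
\]
Put $Z=\Omega Y_n$, $b=\beta_1(Y_n)$ and $\tau=\ell(\Tor_1^R(Y_n,A))$. The minimal cover of $Y_n$ induces a trivialization of $\det Z$ on $U_R$, for which
\begin{equation}\label{latticeZ}
\Delta(Z\otimes A)=\pi^{2^n\theta_n(A)-\tau}A.
\end{equation}

Fix $x\in\fa\setminus P$. Multiplication by $x$ on $Z$ factors as $Z\to R^a\to Z$. Hence $x$ kills the torsion of $Z\otimes A$, and that torsion has length at most $b\,v(x)$. It contains $\Tor_1^R(Y_n,A)$, so also $\tau\leq b\,v(x)$.

Let $s\leq b$ be the rank of $Z$, and let $\mathfrak d$ be the image of $\bigwedge^sZ\to\Gamma(U_R,\det Z)=R$. Multiplication by $x^s$ on $\Gamma(U_R,\det Z)$ factors as
\[
\Gamma(U_R,\det Z)\to\textstyle\bigwedge^sR^a\to\bigwedge^sZ\to\Gamma(U_R,\det Z),
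\]
so $x^s\in\mathfrak d$. The top exterior power of $Z\otimes A$ modulo torsion is $\mathfrak dA$, which therefore equals $\pi^iA$ with $0\leq i\leq b\,v(x)$. Comparing with \eqref{latticeZ}, we get
\[
|2^n\theta_n(A)|\leq2v(x)\,\beta_1(Y_n).
\]
Thus $\theta_n(A)\to0$.

\emph{Step 3.} Primes as in Step 2 exist. Step 1 and the sequence $\ses AA{A/\pi A}$ show that $\theta_n(k)\to0$. Since $A/(R/P)$ has finite length, $\theta_n(R/P)\to0$ for all such primes. Hence $\theta_n(L)\to0$ for every $L\in\mathcal C$ of dimension at most $1$.

If $\ell(R/\fa)<\infty$, then $\mathcal C$ contains all modules. So $L\mapsto(\theta_n(L))_n$ defines a linear map from $G(R)_{\mathbb Q}$ to the space of rational sequences modulo null sequences. By Lemma \ref{class} it kills $[N]$.

Suppose instead that $R$ is normal and $\dim R/\fa\leq1$. Replacing $N$ by a direct sum of copies of itself, we may assume $c_1(N)=0$. By \cite[Theorem 1.4]{HJW} there is an exact sequence $\ses{F'}NI$ with $F'$ free and $I$ an ideal contained in none of the finitely many nonmaximal primes of $V(\fa)$. The ideal $I^{**}$ is principal. After dividing $I$ by its generator, we have $R/I\in\mathcal C$ and $\dim R/I\leq1$. So $\theta_n(R/I)\to0$, and then $\theta_n(I)\to0$ by Step 1. Finally, $Y_n\otimes F'$ has no nonzero submodule of finite length, so \eqref{defect} gives $\theta_n(N)=\theta_n(I)$.
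\end{proof}

\begin{cor}\label{split}
If $M$ is critical and $Y$ is $\fa$-dissolvable, then every exact sequence $\xi:\ses MY{\Omega M}$ splits.
\end{cor}

\begin{proof}
Let $F_\bullet$ be the minimal resolution of $M$. As in \cite[Proposition 3.2]{Da}, consider $N=\coker(F_1^*\to F_2^*)$. Since $\Ext_R^i(M,R)=0$ for $i>0$, we have $N\cong(\Omega^3M)^*$ and an isomorphism of functors $\Tor_1^R(-,N)\cong\Ext^1_R(M,-)$. In particular, $N$ is an MCM bundle with $\det N\cong\det M$, and $\Tor_1^R(M,N)=0$.

By Proposition \ref{inequality}, $M\otimes N\to Y\otimes N$ is injective. Hence $\Ext^1_R(M,Y)\to\Ext^1_R(M,\Omega M)$ is onto, and the connecting map
\[
\Ext^1_R(M,\Omega M)\to\Ext^2_R(M,M)\cong\Ext^1_R(\Omega M,M)
\]
is zero. This map sends the class of the minimal cover of $M$ to $\pm\xi$.
\end{proof}

\begin{cor}\label{codim2}
Let $R=S/(f,g)$, where $S$ is complete regular of dimension $5$ and $f,g$ is a regular sequence. Suppose that every MCM bundle over $Q=S/(f)$ is $\fa$-dissolvable, for an ideal $\fa\subseteq Q$ such that $\fa R$ satisfies \eqref{dagger}. Then $R$ has $(D)$.
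\end{cor}

\begin{proof}
Let $M$ be critical. By Corollary \ref{split} the sequence \eqref{xi} splits, so $M$ is a summand of $X/gX$. Since $\pd_SX\leq1$ and $g$ is $X$-regular, $M$ has projective dimension at most $1$ over $Q'=S/(g)$.

Now form \eqref{xi} for the presentation $R=Q'/(f)$. Its middle term is free, so it also splits by Corollary \ref{split}. Thus $M$ is free, and Lemma \ref{reduction} applies.
\end{proof}

It remains to produce dissolvable modules.

\begin{prop}\label{finite}
Let $Q$ be a complete hypersurface of dimension $4$ and of finite Cohen--Macaulay type. There is an ideal $\fa$ with $\ell(Q/\fa)<\infty$ such that every MCM $Q$-module is $\fa$-dissolvable.
\end{prop}

\begin{proof}
By a theorem of Auslander, $Q$ has an isolated singularity (see \cite[Chapter 7]{LW}). So all MCM modules are bundles. Let $\fa$ be the intersection of the stable annihilators of the indecomposable ones.

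For each nonfree indecomposable MCM module $Z$, choose a nonsplit sequence $\ses Z{E(Z)}Z$; one exists by Lemma \ref{betti}. Put $E(Q)=Q^2$, and extend $E$ additively to all MCM modules. We shall take $Y_j=E^j(Y)$.

We claim that for each indecomposable $Z$, some $E^i(Z)$ has a nonzero free summand. Suppose not. Let $B$ be the direct sum of the distinct indecomposable summands of all the $E^i(Z)$, and let $J$ be the Jacobson radical of $\End_Q(B)$. Each of these summands $Z'$ is nonfree. Since the surjection $E(Z')\to Z'$ does not split, its restrictions to the indecomposable summands of $E(Z')$ are nonisomorphisms. Hence $JB=B$, contradicting Nakayama's lemma.

Free summands persist under $E$, so one value of $i$ works for all $Z$. Write $\rho(Y)$ for the rank of the nonfree part of $Y$. Then $\rho(E(Y))\leq2\rho(Y)$, and there is $\gamma<1$ with $\rho(E^i(Y))\leq\gamma2^i\rho(Y)$ for all $Y$. Therefore $\rho(Y_j)/2^j\to0$. As there are finitely many indecomposables, $\beta_1$ is bounded by a constant multiple of $\rho$.
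\end{proof}

In the tame case we compare two growth rates. By Lemma \ref{betti}, self-extensions grow quadratically with the size of a module without free summands. The number of parameters grows only linearly.

\begin{prop}\label{tame}
Let $S=\C[[x_1,\dots,x_5]]$ and $0\neq f\in\n$. Suppose that for every $e\geq1$ there are $a_i,b_i\in\n^e$ such that $f+\sum_{i=1}^5a_ib_i$ is tame. Then every MCM bundle over $Q=S/(f)$ is $J$-dissolvable, where $J$ is the Jacobian ideal of $f$.
\end{prop}

\begin{proof}
Differentiating $\varphi\psi=\psi\varphi=f$ shows that $J\subseteq\sann X$ for every MCM module $X$. Write $\sigma(X)=\dim_\C\Ext^1_Q(X,X)$. We prove the following claim: if a bundle $X$ is given by a factorization $(\varphi,\psi)$ of size $m$, then it has a self-extension $E$, given by a factorization of size $2m$, with
\begin{equation}\label{growth}
\sigma(E)\leq3\sigma(X)+64m.
\end{equation}
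Iterating the claim gives modules $X_j$ with
\[
\sigma(X_j)+64\cdot2^jm\leq3^j(\sigma(X)+64m).
\]
By Lemma \ref{betti}, $\beta_1(X_j)=O(3^{j/2})=o(2^j)$, as required.

Put $W=\Ext^1_Q(X,X)$, and choose cocycles $(u_w,v_w)$ representing the $w\in W$, linearly in $w$. The factorization
\[
\varphi_w=\begin{pmatrix}\varphi&u_w\\0&\varphi\end{pmatrix},\qquad
\psi_w=\begin{pmatrix}\psi&v_w\\0&\psi\end{pmatrix}
\]
defines an extension $\ses X{E_w}X$. Its two maps induce
\[
\kappa_w:W\to\Ext^1_Q(X,E_w)\to\Ext^1_Q(E_w,E_w).
\]
By the long exact sequences, the cokernels of these two arrows have dimensions at most $\sigma(X)$ and $2\sigma(X)$. So it suffices to find $w$ such that $\kappa_w$ has rank at most $64m$. Up to sign, $\kappa_w(\eta)$ is the class of the first-order deformation $\coker\varphi_{w+\varepsilon\eta}$, where $\varepsilon^2=0$.

Choose a system of parameters $\mathbf y$ of $Q$ in $(\sann X)^2$, and $e$ with $\n^eQ\subseteq(\mathbf y)$. Each $y_i$ kills $\Ext^1_Q(E_w,-)$. Dividing by the $y_i$ one at a time, we see that
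\[
\Ext^1_Q(E_w,E_w)\to\Ext^1_Q(E_w,E_w/\mathbf yE_w)
\]
is injective for every $w$. Thus a first-order deformation of $E_w$ is trivial if it is trivial modulo $\n^e$. We denote reduction modulo $\n^e$ by a bar.

Take $a_i,b_i$ for this $e$. From a factorization $(\Phi,\Psi)$ of any $h$, one gets the factorization
\[
\left(\begin{pmatrix}\Phi&a\\-b&\Psi\end{pmatrix},\begin{pmatrix}\Psi&-a\\b&\Phi\end{pmatrix}\right)
\]
of $h+ab$. Applying this five times to $(\varphi_w,\psi_w)$ gives an MCM module over $S/(f+\sum a_ib_i)$ with at most $64m$ generators. Its reduction is
\[
B_w=(\bar E_w\oplus\coker\bar\psi_w)^{16}.
\]
The MCM module has at most $64m$ indecomposable summands. By tameness, the $B_w$ therefore all occur in countably many families with bases of dimension at most $64m$.

For each such family, the pairs $(w,z)$ for which $B_w$ is isomorphic to the fibre at $z$ form a constructible set. Since $\C$ is uncountable, one of these sets dominates $W$. Taking a fibre over a suitable $z$, we find a nonempty smooth locally closed subvariety $W'\subseteq W$, of codimension at most $64m$, on which the isomorphism class of $B_w$ is constant. A module of finite length has finitely many summands up to isomorphism. After shrinking $W'$, the class of $\bar E_w$ is thus constant too.

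Square matrices of the same size over a local ring are equivalent if their cokernels are isomorphic. So the matrices $\bar\varphi_w$, for $w\in W'$, lie in one orbit of the complex algebraic group $\mathrm{GL}_{2m}(S/\n^e)^2$. The orbit map is smooth. Hence, for $w\in W'$ and $\eta\in T_wW'$, there are matrices $P,P'$ with
\[
\bar\varphi_{w+\varepsilon\eta}=(1+\varepsilon P)\,\bar\varphi_w\,(1+\varepsilon P').
\]
This deformation is trivial modulo $\n^e$, so $\kappa_w(\eta)=0$. Thus $T_wW'\subseteq\ker\kappa_w$, which proves \eqref{growth}.
\end{proof}

For monogenic covers the self-extensions come from translating the new variable. We then lift the module step by step, a strategy also used in \cite{ADS} and \cite{Ce}.

\begin{prop}\label{descent}
Let $(T,\m_T)$ be a complete Gorenstein local ring of dimension $3$, and let $R=T[t]/(g)$ with $g$ distinguished. Every critical $R$-module $M$ is isomorphic to $M'\otimes_TR$ for a critical $T$-module $M'$.
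\end{prop}

\begin{proof}
Put $Q=T[[t]]$, so that $R=Q/(g)$, and let $X\subseteq Q^b$ be as in Subsection \ref{obstruction}.

\emph{Step 1: the sequence \eqref{xi} splits.} Extend $X$ along the flat $T$-algebra map $Q\to Q[[s]]$, $t\mapsto t+s$, and then reduce modulo $g(t)$. This gives an MCM $R[[s]]$-module $\mathcal Y$ with $\mathcal Y/s\mathcal Y=X/gX$. Since $g$ is distinguished, $(\m_T,t+s)$ is primary to the maximal ideal of $R[[s]]$. So $\mathcal Y$ is a bundle, and $(\m,s)^a\subseteq\sann\mathcal Y$ for some $a$.

Regard $Y_j=\mathcal Y/s^{2^j}\mathcal Y$ as an $R$-module. Then $Y_{j+1}$ is a self-extension of $Y_j$. Since $R[[s]]/(s^{2^j})$ is free over $R$, we have $\m^a\subseteq\sann Y_j$. Moreover
\[
\Tor_1^R(Y_j,k)\cong\Tor_1^{R[[s]]}\big(\mathcal Y,k[[s]]/(s^{2^j})\big)
\]
is a subquotient of $k[[s]]^{\beta_1(\mathcal Y)}$ killed by $s^a$. Hence $\beta_1(Y_j)\leq a\beta_1(\mathcal Y)$. So $X/gX$ is $\m^a$-dissolvable, and Corollary \ref{split} applies.

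\emph{Step 2: $M$ lifts to $Q$.} The splitting gives a submodule $X'\subseteq X$ with $X'+gQ^b=X$ and $X'\cap gQ^b=gX$. Then $M_2=Q^b/X'$ is a module over $R_2=Q/(g^2)$. It satisfies $M_2/gM_2=M$, and the sequence
\[
0\to M\xrightarrow{\ g\ }M_2\to M\to0
\]
is exact. Therefore $\Tor_i^{R_2}(M_2,R)=0$ for $i>0$, and $M_2$ is an MCM bundle over $R_2$. We have $\Ext^1_{R_2}(M_2,M)\cong\Ext^1_R(M,M)=0$, whence $\Ext^1_{R_2}(M_2,M_2)=0$. Also $c_1(M_2)=2c_1(M)$ in $\CH^1(R_2)=\CH^1(R)$. So $M_2$ is critical.

As $g^2$ is distinguished, we can repeat the argument and lift successively to all $Q/(g^{2^i})$. The inverse limit is a finitely generated $Q$-module $L$ such that $g$ is $L$-regular and $L/gL\cong M$. Since $\Ext^1_Q(L,M)\cong\Ext^1_R(M,M)=0$, Nakayama's lemma gives $\Ext^1_Q(L,L)=0$.

\emph{Step 3: $L$ is extended from $T$.} Let $L_1$ and $L_2$ be the extensions of $L$ to $Q[[s]]$ along $t\mapsto t$ and $t\mapsto t+s$. The element $s$ is regular on both, and both reduce to $L$. By Nakayama's lemma again, $\Ext^1_{Q[[s]]}(L_1,L_2)=0$. So the identity of $L$ lifts to a map $L_1\to L_2$, which must be an isomorphism. Setting $t=0$ and renaming $s$ as $t$ gives $M'\otimes_TQ\cong L$, where $M'=L/tL$.

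Thus $M\cong M'\otimes_TR$. Since $R$ is finite and free over $T$, the module $M'$ is an MCM bundle with $\Ext^1_T(M',M')=0$. The push-forward of $c_1(M)$ to $\CH^1(T)$ is $(\deg g)\,c_1(M')$, so $c_1(M')$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction} we may assume that $R$ is complete. Part (1) follows from Proposition \ref{finite} and Corollary \ref{codim2}. Part (3) follows from Proposition \ref{descent} and Lemma \ref{reduction}.

In (2), part (1) allows us to assume that the embedding dimension is $5$. Write $R=S/(f,g)$ as in Lemma \ref{pencil}. Proposition \ref{tame} applies to $f$, with $a_i=c_ix_i^e$ and $b_i=x_i^e$. The set $V(JR)$ lies in the singular locus of the normal ring $R$, so $JR$ satisfies \eqref{dagger}. Now apply Corollary \ref{codim2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Rational Gorenstein singularities are canonical, hence log canonical. Let the embedding dimension be $c+3$. If $c>0$, then (a) and (b) of Subsection \ref{exponent} give $c<(c+3)/2$. So $c\leq2$, and Theorem \ref{main}(2) applies.
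\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
The first assertion follows from parts (1) and (3) of Theorem \ref{main}. After row reduction and renumbering, the Brieskorn--Hamm equations become $x_i^{n_i}=h_i(x_{c+1},x_{c+2},x_{c+3})$ for $1\leq i\leq c$, with $h_i(0)=0$. These polynomials are distinguished.
\end{proof}

\begin{rmk}\label{example}
Finite type cannot be weakened to countable type in Theorem \ref{main}(1). The reducible ring
\[
R=\C[[x_0,\dots,x_4]]/(x_0x_3-x_1x_2,\ x_0x_4-x_1x_3)
\]
is a hypersurface section of an $A_\infty$ singularity. The ideal $I=(x_2,x_3,x_4)$ is a nonfree MCM bundle of rank one, so $\Hom_R(I,I)=R$. Put $E=V(I)$, $F=V(x_0,x_2,x_3)$ and $C=V(x_0,x_1,x_2x_4-x_3^2)$. On the component $x_2x_4=x_3^2$, the divisors of $x_0$ and $x_2$ are $C+F$ and $E+2F$. On the component $x_0=x_1=0$, the divisor $C$ is principal. Hence $c_1(I)=-[E]=0$, and $(D)$ fails.
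\end{rmk}

\section{Open questions}\label{open}

In Remark \ref{example}, a nontrivial line bundle has trivial class in $\CH^1(R)$. This cannot happen over a normal ring. The following form of Dao's question therefore seems the natural one, and we have neither a proof nor a counterexample.

\begin{ques}
Does every normal local complete intersection of dimension $3$ have $(D)$?
\end{ques}

By (a) and (b) of Subsection \ref{exponent}, the only complex log canonical case outside Theorem \ref{main}(2) is embedding dimension $6$. It includes cones over K3 surfaces cut out by three quadrics. Corollary \ref{tower} covers the case of diagonal quadrics, but we do not obtain the general one.

Corollary \ref{rational} relies on minimal exponents and hence on characteristic zero, whereas Propositions \ref{inequality} and \ref{finite} hold in any characteristic. This suggests:

\begin{ques}
Do pseudo-rational complete intersections of dimension $3$ have $(D)$ in positive and mixed characteristic?
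\end{ques}

\end{document}
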